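\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\def\div{\operatorname{div}}
\def\eps{\varepsilon}
\def\dd{\,{\rm d}}
\def\RR{\mathbb{R}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cL{\mathcal{L}}
\def\cR{\mathcal{R}}
\def\jz{\langle z\rangle}
\def\dn{\partial_{\mathbf n}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}

\begin{document}
\title[Stable identification of chemotaxis models]{Stable Identification of Chemotaxis Models from a Single Barrier Experiment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A chemotaxis model is specified by three non-linear functions: the diffusivity of the cells, their chemotactic sensitivity, and the production rate of the chemoattractant. We prove that all three can be recovered, with almost Lipschitz stability, from the cell density in one experiment that starts from a colony with a sharp edge. The experiment does not depend on the unknown functions, and the evolution of the chemoattractant is not observed. If the functions depend on the density only, it suffices to record the density on an arbitrarily short line segment for an arbitrarily short time. In the fully parabolic model they may also depend on the chemoattractant, and then a two-dimensional patch suffices. Every H\"older exponent below one is attained for sufficiently smooth functions. This yields convergence rates for Tikhonov regularization without a source condition.
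\end{abstract}

\maketitle

\section{Introduction}

This paper is about recovering the parameter functions $D$, $f$, and $g$ of the system
\begin{align}
 \partial_t\rho&=\div\big(D(\rho,c)\nabla\rho-f(\rho,c)\nabla c\big) &&\text{in }\Omega\times(0,T),\label{eq:rho}\\
 \tau\partial_t c-\Delta c+c&=g(\rho,c) &&\text{in }\Omega\times(0,T),\label{eq:c}
\end{align}
from measurements of $\rho$ alone. Here $\tau\in\{0,1\}$, and the initial and boundary conditions are
\begin{align}
 \rho(\cdot,0)=\rho_0,\qquad \tau c(\cdot,0)&=\tau c_0 &&\text{in }\Omega,\label{eq:ic}\\
 D\,\dn\rho-f\,\dn c=0,\qquad \dn c&=0 &&\text{on }\partial\Omega\times(0,T).\label{eq:bc}
\end{align}
Cells of density $\rho$ move randomly with diffusivity $D$, follow the gradient of a chemical $c$ with sensitivity $f$, and produce or consume this chemical at the rate $g$.

Such systems go back to Keller and Segel \cite{KS70,KS71}. Many choices of $D$, $f$, and $g$ have been proposed since, to account for volume-filling, receptor saturation, or signal-dependent motility; see \cite{HP09}. One would like to decide between them by experiment, preferably without having to measure the chemical.

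Egger, Pietschmann, and Schlottbom \cite{EPS} studied this problem for $\tau=0$, $D=1$, and $f=f(\rho)$, $g=g(\rho)$. They showed that $\rho$, observed on all of $\Omega\times(0,T)$, determines $f$ if $g$ is known, and $g$ up to a constant if $f$ is known. Besides joint identification, they listed as open the stability of the problem, convergence rates, the amount of data required, and the treatment of non-linear diffusion. We address the following questions.

\smallskip
(i) Do $D$, $f$, and $g$ depend stably on the density seen in one experiment?

(ii) How little of this density has to be observed?

(iii) Can the dependence on the unobserved variable $c$ be recovered as well?
\smallskip

We answer them for the barrier experiment, which is a common protocol for studying cell motility \cite{Simpson}. Cells of uniform density $b$ are confined to a region $E$ and released at time zero. For parameter functions that depend on $\rho$ only, we prove
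\[
 \|(D,f,g)-(\tilde D,\tilde f,\tilde g)\|_{C^k([0,b])}\le C\,\|\rho-\tilde\rho\|_{L^2(S\times(0,T))}^{\theta}.
\]
Here $S$ is an arbitrarily short line segment crossing $\partial E$, and $T>0$ is arbitrarily small. Any $k$ and any $\theta<1$ are allowed, given an a-priori bound on sufficiently many derivatives. The two models need not be close to each other, and the same experiment works for all of them. For $\tau=1$ we obtain the same estimate for three functions of the two variables $(\rho,c)$, with $S$ a small two-dimensional patch. The precise statement is Theorem~\ref{thm:main}. Some choice of the experiment is necessary: Section~\ref{sec:ex} exhibits a non-stationary density that is produced by a continuum of inequivalent models.

Let us compare this with other work on inverse problems in chemotaxis. Fister and McCarthy \cite{FM} identify one function $\chi$ in $f=\rho\chi(c)$. Liu and Lo \cite{LL} and Li, Liu, and Lo \cite{LLL} determine coefficients and analytic reaction terms of coupled systems by higher-order linearization. This uses infinitely many experiments, and the single-measurement problem for systems of parabolic-elliptic type is described as open in \cite{LLL}. Specially designed initial data are used for a kinetic model in \cite{HKLT}. For scalar equations, two unknown terms are recovered simultaneously in \cite{KR,CR}, and Choy and Kian \cite{CK} prove Lipschitz and H\"older estimates for quasilinear terms by linearizing a family of boundary measurements. We know of no published stability estimate for the joint recovery of $D$, $f$, and $g$ from the density.

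In two or more dimensions, the differential equation cannot be evaluated on data that are confined to a line, so the argument of \cite{EPS} is not available. Instead, we expand the density near $\partial E$ in powers of $\sqrt t$. The first three terms reveal $D$, $f$, and $g$, in this order. That the leading term determines a diffusivity is the classical method of Boltzmann \cite{Boltzmann} and Matano \cite{Matano}. Series in $\sqrt t$ for scalar diffusion with drift are due to Philip \cite{Philip57,Philip90}. See also \cite{Sakaguchi} for the effect of curvature on non-linear diffusion from discontinuous data, and \cite{HPR} for the use of Riemann data in identifying conservation laws. To justify the expansion to all orders we use layer corrections in the manner of \cite{VL}, followed by an $H^{-1}$ estimate as in \cite{ABC}. The new points are the treatment of the hidden variable $c$, the recovery of $g$ from the third term, and the stability estimate.

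Section~\ref{sec:pre} contains our assumptions. In Section~\ref{sec:fwd} we solve the forward problem and derive the expansion. The main theorem is proved in Section~\ref{sec:inv} and applied to regularization in Section~\ref{sec:reg}, where the initial edge is also allowed to be blurred. Examples and open problems follow, and auxiliary results are collected in an appendix.

\section{Preliminaries}\label{sec:pre}

We write $Q_t=\Omega\times(0,t)$ and $\jz=1+|z|$, and we denote by $K$ the inverse of $1-\Delta$ with Neumann boundary conditions. A prime is a derivative in $z$. A smooth function of $z\in\RR$, and possibly of further variables in a compact set, is \emph{rapidly decreasing} if it and all its derivatives are $O(\jz^{-q})$ for every $q$. We fix a smooth function $\eta$ with $\eta(z)=0$ for $z\le0$ and $\eta(z)=1$ for $z\ge1$, and a number $M\ge1$.

\begin{assumption}
{\rm(A1)} $\Omega\subset\RR^n$, $n\ge1$, is a bounded domain and $E\Subset\Omega$ is a non-empty open set, both with $C^\infty$ boundary. We have $\rho_0=b\,1_E$ with $0<b\le1$. If $\tau=1$, then $c_0\in C^\infty(\overline\Omega)$ is given and is constant near $\partial\Omega$. If $\tau=0$, we set $c_0=K1_E$.

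{\rm(A2)} $D,f,g\in C_b^m(\RR^2)$ for some $m\ge2$, and $1/M\le D\le M$.

{\rm(A3)} $f(0,c)=f(1,c)=0$. For $0\le s\le1$ we have $|f(s,c)|\ge M^{-1}(s(1-s))^M$ and $f(s,c)D_c(s,c)\le0$.

{\rm(A4)} $g(0,c)=0$. If $\tau=0$, then $D,f,g$ do not depend on $c$, and $g(b)=1$.
\end{assumption}

The first condition in (A3) is volume-filling. The sign condition is void if $D=D(\rho)$, and it also holds for signal-dependent motility, where $f=-\rho D_c$. For $\tau=1$, (A4) says that the kinetics of the chemical in a cell-free medium are known. For $\tau=0$ it is a necessary normalization. Indeed, replacing $(f,g,c)$ by $(f/a_1,\,a_1g+a_2,\,a_1c+a_2)$ does not change $\rho$, and it brings every $g$ with $g(b)\ne g(0)$ into the form (A4).

Let $\Gamma=\partial E$, let $\nu$ be its unit normal pointing into $E$, and put
\[
 p=\partial_\nu c_0\quad\text{on }\Gamma.
\]
By Lemma~\ref{lem:lin}(b), $c_0|_\Gamma$ and $p$ are smooth. Neither depends on the parameter functions.

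\begin{assumption}
{\rm(A5)} $Y\subset\Gamma$ is a set on which $p\neq0$, and one of the following holds.

{\rm(a)} $Y$ is a single point, and $D,f,g$ do not depend on $c$.

{\rm(b)} $\tau=1$, and $Y$ is a compact smooth arc that $c_0$ maps diffeomorphically onto an interval.
\end{assumption}

For $\tau=1$ this is arranged by the choice of $c_0$. For $\tau=0$ a suitable point always exists, because $\int_\Gamma p=\int_{\Omega\setminus E}c_0>0$. We put $I=c_0(Y)$ and call $P=(D,f,g)$ \emph{admissible} if it satisfies (A2)--(A5). The density is observed on
\[
 S=\{y+r\nu(y):\ y\in Y,\ |r|\le\ell\}
\]
for $0<t<T$, and we measure the data in the norm
\[
 \|u\|_S^2=\int_0^T\!\!\int_Y\int_{-\ell}^{\ell}|u(y+r\nu(y),t)|^2\dd r\dd y\dd t.
\]
In case (a), $S$ is a line segment and the integral over $Y$ is omitted. Since a smaller window only reduces the data, we assume that $\Gamma$ has a tubular neighborhood of radius $2\ell$ compactly contained in $\Omega$, and that $T\le\ell^2\le1$.

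We do not count derivatives, and we write the proofs as if $P$ were smooth. Each estimate below results from finitely many steps, each of which uses finitely many derivatives. It therefore holds once $m$ is large enough. The required $m$ and all exponents depend only on $n$, $M$, and the indices in the estimate. The constants $C$, including those implicit in statements about decay, may also depend on $\Omega,E,b,c_0,Y,\ell,T$ and on a bound for $\|P\|_{C^m}$, but not otherwise on $P$.

\section{Solvability and short-time expansion}\label{sec:fwd}

In this section we assume (A1)--(A4). With
\[
 \Phi(s,c)=\int_0^sD(\xi,c)\dd\xi,\qquad \Psi=f+\Phi_c,
\]
equation \eqref{eq:rho} reads $\partial_t\rho=\div\mathbf j$, where $\mathbf j=\nabla\Phi(\rho,c)-\Psi(\rho,c)\nabla c$.

\subsection{Existence and continuous dependence}

\begin{theorem}[Existence, uniqueness]\label{thm:ex}
For every measurable $\rho_0:\Omega\to[0,1]$, problem \eqref{eq:rho}--\eqref{eq:bc} has a unique weak solution with $\rho\in L^2(0,T;H^1(\Omega))\cap H^1(0,T;H^1(\Omega)')$ and $0\le\rho\le1$. It satisfies $|c|+|\nabla c|\le C$, and $\rho$ is continuous in $\Omega\times(0,T]$.
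\end{theorem}

\begin{proof}
Replace $f(s,c)$ by zero for $s\notin[0,1]$. Given $\hat\rho\in L^2(Q_T)$, solve \eqref{eq:c} with right-hand side $g(\hat\rho,c)$. Since $g$ is bounded, Lemma~\ref{lem:lin}(a) gives $|c|+|\nabla c|\le C$. Then solve the linear problem $\partial_t\rho=\div(D(\hat\rho,c)\nabla\rho-f(\hat\rho,c)\nabla c)$. Its solution is bounded in the stated space, independently of $\hat\rho$. The map $\hat\rho\mapsto\rho$ is continuous on $L^2(Q_T)$, and its range is relatively compact by the Aubin--Lions lemma. Schauder's theorem provides a fixed point. Testing with $(\rho-1)_+$ and $(-\rho)_+$ shows that $0\le\rho\le1$, so the modification of $f$ has no effect. Continuity follows from Lemma~\ref{lem:lin}(c), and uniqueness from the next lemma.
\end{proof}

\begin{lemma}[Perturbations]\label{lem:pert}
Let $(\rho,c)$ be as in Theorem~\ref{thm:ex}. Let $(\bar\rho,\bar c)$, with $\bar\rho$ bounded, be a weak solution for $t>0$ of \eqref{eq:rho}, \eqref{eq:c}, \eqref{eq:bc} with additional sources $r_1,r_2\in L^2(Q_T)$ in the two equations. Assume that $(\bar\rho,\tau\bar c)\to(\bar\rho_0,\tau c_0)$ in $L^2(\Omega)$ as $t\to0$. Then for $t\le T$
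\begin{equation}\label{eq:L2}
 \|\rho-\bar\rho\|_{L^2(Q_t)}\le C\big(\|\rho_0-\bar\rho_0\|_{L^2(\Omega)}+\|r_1\|_{L^2(Q_t)}+\|r_2\|_{L^2(Q_t)}\big).
\end{equation}
If moreover $r_1=r_2=0$, or $\sqrt t\,|\nabla\bar\rho|+t|\partial_t\bar\rho|\le C$, then
\begin{equation}\label{eq:sup}
 |\rho-\bar\rho|(x,t)\le C\big(t^{-(n+2)/4}\|\rho-\bar\rho\|_{L^2(Q_t)}\big)^{\beta}
 \qquad\text{for }\operatorname{dist}(x,\Gamma)\le\ell,
\end{equation}
with $\beta=\beta(n,M)>0$. The constants depend on the bounds assumed for $\bar\rho$.
\end{lemma}

\begin{proof}
Put $w=\rho-\bar\rho$, $v=c-\bar c$, $u=Kw$, and $\varphi=\Phi(\rho,c)-\Phi(\bar\rho,\bar c)$. Norms without index are those of $L^2(\Omega)$. Testing the difference of the first equations with $u$ gives
\[
 \tfrac12\tfrac{d}{dt}\|u\|_{H^1}^2+(\varphi,w)
 =(\varphi-r_1,u)+\big(\Psi(\rho,c)\nabla c-\Psi(\bar\rho,\bar c)\nabla\bar c,\nabla u\big).
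\]
We have $\varphi w\ge w^2/M-C\tau|v||w|$, because $\Phi$ does not depend on $c$ if $\tau=0$. As $\nabla c$ is bounded, we obtain
\[
 \tfrac12\tfrac{d}{dt}\|u\|_{H^1}^2+\tfrac1M\|w\|^2
 \le C\tau\|v\|\|w\|+C\big(\|w\|+\|v\|_{H^1}+\|r_1\|\big)\|u\|_{H^1}.
\]
Testing the difference of the second equations with $v$ gives
\[
 \tfrac\tau2\tfrac{d}{dt}\|v\|^2+\|v\|_{H^1}^2\le C\big(\|w\|+\tau\|v\|+\|r_2\|\big)\|v\|.
\]
For $\tau=0$ we insert the resulting bound for $\|v\|_{H^1}$ into the first inequality. For $\tau=1$ we add the two. Young's inequality and Gronwall's lemma for $\|u\|_{H^1}^2+\tau\|v\|^2$ then yield \eqref{eq:L2}.

By Lemma~\ref{lem:lin}(c) and scaling, the oscillation of $\rho$ on $B_{\sigma\sqrt t}(x)\times(t-\sigma^2t,t]$ is at most $C\sigma^{\alpha_0}$ for $0<\sigma\le1/2$. Under either additional hypothesis the same holds for $\bar\rho$. Averaging over this cylinder gives
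\[
 |w(x,t)|\le C\sigma^{\alpha_0}+C(\sigma^2t)^{-(n+2)/4}\|w\|_{L^2(Q_t)}.
\]
Since $w$ is bounded, optimizing in $\sigma$ proves \eqref{eq:sup}.
\end{proof}

The constant in \eqref{eq:L2} involves no derivative of $\rho$ or $\bar\rho$. This is what allows us to compare $\rho$ with approximate solutions that are singular at $t=0$.

\subsection{Layer functions}

From now on $\rho_0=b1_E$ and $\eps=\sqrt t$. Choose $d\in C^\infty(\overline\Omega)$ positive in $E$, negative outside $\overline E$, equal to the signed distance within distance $2\ell$ of $\Gamma$, and equal to $-1$ near $\partial\Omega$. Let $\cA$ be the set of functions
\[
 u(x,\eps)=F\big(x,\eps,d(x)/\eps\big),\qquad x\in\overline\Omega,\quad 0<\eps\le1,
\]
where $F(x,\eps,z)$ is smooth on $\overline\Omega\times[0,1]\times\RR$ and $\partial_zF$ is rapidly decreasing. Let $\cB\subset\cA$ consist of those $u$ for which $F$ can be chosen to vanish at $z=-\infty$ and for $x$ near $\partial\Omega$. The \emph{outer} and \emph{inner parts} of $u$ are
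\begin{align*}
 u^o(x)&=\lim_{\eps\to0}u(x,\eps)=F(x,0,\pm\infty) &&\text{for }\pm d(x)>0,\\
 u^i(y,z)&=\lim_{\eps\to0}u(y+\eps z\nu(y),\eps)=F(y,0,z) &&\text{for }y\in\Gamma,\ z\in\RR.
\end{align*}
Thus $u^i(y,\pm\infty)$ are the one-sided limits of $u^o$ at $y$.

The following facts are immediate from the definition and the chain rule. The set $\cA$ is an algebra, closed under composition with smooth functions, and $\cB$ is an ideal in it. Both are preserved by $\eps\nabla$ and by $\eps\partial_\eps=2\eps^2\partial_t$. The functions $\eps\nabla u$ and $\eps\partial_\eps u$ have outer part zero and inner parts $\nu\,\partial_zu^i$ and $-z\,\partial_zu^i$. Every rapidly decreasing function on $\Gamma\times\RR$ is the inner part of an element of $\cB$ with outer part zero.

\begin{lemma}\label{lem:gain}
If $u\in\cA$ satisfies $u^o=0$ and $u^i=0$, then $u\in\eps\cA$.
\end{lemma}

\begin{proof}
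Modulo $\eps\cA$ we may replace $F(x,\eps,z)$ by $F(x,0,z)$. Since $u^o=0$, the function
\[
 G(x,z)=F(x,0,z)-F(x,0,+\infty)\eta(z)-F(x,0,-\infty)\eta(-z)
\]
agrees with $F(x,0,z)$ at $z=d(x)/\eps$. It is rapidly decreasing and vanishes for $x\in\Gamma$. Hence $G=d\,G_1$ with $G_1$ rapidly decreasing, and $d\,G_1=\eps zG_1$ at $z=d/\eps$.
\end{proof}

The next lemma supplies the corrections for our construction. It involves the operator
\[
 \cL_k^aw=\tfrac k2w-\tfrac z2w'-(aw)'',
\]
where $a$ is a smooth function on $\Gamma\times\RR$ with $1/M\le a\le M$ and $a'$ rapidly decreasing.

\begin{lemma}[Correctors]\label{lem:corr}
Let $h\in\cA$.

{\rm(a)} For $k\ge1$ there is $w\in\cA$ with $\frac k2w^o=h^o$ and $\cL_k^aw^i=h^i$, and with $w=\frac2kh^o$ near $\partial\Omega$. If $h^o=0$ outside $\overline E$, one can take $w\in\cB$.

{\rm(b)} There is $v$ with $v,\nabla v\in\cA$, $\dn v=0$, and $(1-\Delta)v-h\in\eps\cA$. The inner parts of $v$ and $\nabla v$ are the traces of $Kh^o$ and $\nabla Kh^o$ on $\Gamma$.
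\end{lemma}

\begin{proof}
(a) Let $h_+$ and $h_-$ be smooth extensions of $h^o|_E$ and $h^o|_{\Omega\setminus\overline E}$, with $h_+$ compactly supported in $\Omega$, and with $h_-=0$ if possible. Put $w_0=\frac2k\big(h_+\eta(d/\eps)+h_-\eta(-d/\eps)\big)$. Then $h^i-\cL_k^aw_0^i$ is rapidly decreasing. By Lemma~\ref{lem:ode} it equals $\cL_k^aw_1^i$ for some $w_1\in\cB$ with $w_1^o=0$. Take $w=w_0+w_1$.

(b) By Lemma~\ref{lem:lin}(b), $u=Kh^o$ is of class $C^1$ and smooth up to $\Gamma$ from both sides. Hence $u=u_-+d^2\psi\,1_E$ with $u_-,\psi\in C^\infty(\overline\Omega)$. Put $v_0=u_-+d^2\psi\,\eta(d/\eps)$. Each factor $1/\eps$ produced by differentiating $\eta(d/\eps)$ at most twice combines with a factor $d$ to give $z$. Therefore $v_0$ and its derivatives up to order two belong to $\cA$, and their outer parts are $u$ and its derivatives. In particular, $e=(1-\Delta)v_0-h\in\cA$ has outer part zero.

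Extend $e^i$ to a rapidly decreasing function $G(x,z)$ that vanishes for $x$ near $\partial\Omega$, and set
\[
 v_1=\eps^2\int_{-\infty}^{d/\eps}\Big(\frac d\eps-\zeta\Big)G(x,\zeta)\dd\zeta
 =\eps d\int_{-\infty}^{d/\eps}G\dd\zeta-\eps^2\int_{-\infty}^{d/\eps}\zeta G\dd\zeta .
\]
Differentiation shows that $v_1$, $\nabla v_1$, and $\Delta v_1-|\nabla d|^2G(x,d/\eps)$ lie in $\eps\cA$. By Lemma~\ref{lem:gain}, so does $e-|\nabla d|^2G(x,d/\eps)$. Thus $v=v_0+v_1$ has the required properties; note that $v=u$ near $\partial\Omega$.
\end{proof}

\subsection{The expansion}

For $\gamma\in\RR$, let $U=U(z,\gamma)$ be the solution of
\begin{equation}\label{eq:U}
 \big(D(U,\gamma)U'\big)'+\tfrac z2U'=0,\qquad U(-\infty)=0,\quad U(+\infty)=b;
\end{equation}
see Lemma~\ref{lem:profile}. We call a function of $(y,z)$ \emph{tame} if it and each of its derivatives are bounded by $C\jz^q$ for some $q$.

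For $u\in\cA$ and $|\eps z|\le\ell$, Taylor's formula for $\eps\mapsto F(y+\eps z\nu,\eps,z)$ gives
\begin{equation}\label{eq:taylor}
 u(y+\eps z\nu,\eps)=\sum_{j<N}\eps^ju_j(y,z)+O(\eps^N\jz^N),\qquad
 u_j=\tfrac1{j!}(\partial_\eps+z\nu\cdot\nabla_x)^jF(y,0,z).
\end{equation}
We call the $u_j$ the \emph{profiles} of $u$. They are tame. If $u\in\cB$, they decrease rapidly as $z\to-\infty$.

\begin{theorem}[Short-time expansion]\label{thm:exp}
There are tame functions $U_j$ on $\Gamma\times\RR$, with $U_0(y,z)=U(z,c_0(y))$, such that for every $N$
\begin{equation}\label{eq:exp}
 \Big|\rho(y+\eps z\nu(y),\eps^2)-\sum_{j<N}\eps^jU_j(y,z)\Big|\le C\eps^N\jz^N
\end{equation}
whenever $y\in\Gamma$, $|\eps z|\le\ell$, and $0<\eps^2\le T$.
\end{theorem}

\begin{proof}
For a pair $(\bar\rho,\bar c)$, consider the residuals
\begin{align*}
 \cR_1&=\tfrac12\eps\partial_\eps\bar\rho-\eps^2\Delta\Phi(\bar\rho,\bar c)+\eps^2\div\big(\Psi(\bar\rho,\bar c)\nabla\bar c\big),\\
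 \cR_2&=\tau\partial_t\bar c-\Delta\bar c+\bar c-g(\bar\rho,\bar c).
\end{align*}
The first is $\eps^2$ times the residual of \eqref{eq:rho}. All pairs below satisfy $\bar\rho\in\cB$, $\bar c,\nabla\bar c\in\cA$, and $\dn\bar c=0$. If $\tau=1$, then in addition $\bar c-c_0\in\eps^2\cA$, and $\bar c$ is independent of $x$ near $\partial\Omega$. Since $\Phi(0,c)=\Psi(0,c)=0$, such pairs satisfy \eqref{eq:bc} and $\cR_1\in\cB$. We construct pairs $(\rho^k,c^k)$, $k\ge1$, with $\cR_1,\cR_2\in\eps^k\cA$.

\emph{Correction of the signal.} Suppose that $\cR_2=-\eps^kh$ with $h\in\cA$ and $k\ge0$. If $\tau=0$, add $\eps^kv$ to $\bar c$, with $v$ from Lemma~\ref{lem:corr}(b). If $\tau=1$, add $\eps^{k+2}w$, with $w$ from Lemma~\ref{lem:corr}(a) for the operator $\cL^1_{k+2}$. In the latter case $w$ is constant near $\partial\Omega$, and $\eps^{-k}\cR_2$ changes by an element of $\cA$ with outer part $\frac{k+2}2w^o=h^o$ and inner part $\cL_{k+2}^1w^i=h^i$, so Lemma~\ref{lem:gain} applies. In both cases the new $\cR_2$ lies in $\eps^{k+1}\cA$. Moreover, $\cR_1$ changes only by an element of $\eps^{k+1}\cA$. Here we use that $\Phi$ does not depend on $c$ if $\tau=0$.

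\emph{First approximation.} By Lemma~\ref{lem:profile} there is $\rho^1\in\cB$ with outer part $b1_E$ and inner part $U(z,c_0(y))$. Apply the signal correction with $k=0$ to $(\rho^1,\tau c_0)$, and call the result $c^1$. The inner parts of $c^1$ and $\nabla c^1$ are the traces of $c_0$ and $\nabla c_0$; for $\tau=0$ this holds because $g(\rho^1)^o=1_E$ by (A4). Now $\cR_1^o=0$, and $\cR_1^i=0$ by \eqref{eq:U}. Hence $\cR_1,\cR_2\in\eps\cA$.

\emph{Induction.} Let $\cR_1=-\eps^kh$ for the pair $(\rho^k,c^k)$. Since $\cR_1\in\cB$, we have $h^o=0$ outside $\overline E$. Take $w\in\cB$ from Lemma~\ref{lem:corr}(a) with $a=D(U_0,c_0(y))$, and put $\rho^{k+1}=\rho^k+\eps^kw$. Then
\[
 \Phi(\rho^{k+1},c^k)-\Phi(\rho^k,c^k)=\eps^k\bar Dw\qquad\text{with }\bar D\in\cA,\quad\bar D^i=a,
\]
while the last term of $\cR_1$ changes by an element of $\eps^{k+1}\cA$. Thus $\eps^{-k}\cR_1$ changes by a function with outer part $\frac k2w^o=h^o$ and inner part $\cL_k^aw^i=h^i$. By Lemma~\ref{lem:gain}, the pair $(\rho^{k+1},c^k)$ has $\cR_1\in\eps^{k+1}\cA$, and it still has $\cR_2\in\eps^k\cA$. A signal correction now gives $c^{k+1}$.

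\emph{Error estimate.} As $t\to0$, $(\rho^k,\tau c^k)$ converges boundedly and almost everywhere to $(\rho_0,\tau c_0)$. Also $\eps\nabla\rho^k$ and $\eps^2\partial_t\rho^k$ are bounded. For $k\ge2$, Lemma~\ref{lem:pert} applies with $|r_1|+|r_2|\le C\eps^{k-2}$ and gives
\[
 |\rho-\rho^k|\le C\eps^{\beta(k-2-n/2)}\qquad\text{within distance $\ell$ of $\Gamma$}.
\]
Let $U_j$ be the $j$th profile of $\rho^k$, which is the same for all $k>j$. Taking $k$ large and using \eqref{eq:taylor} proves \eqref{eq:exp}.
\end{proof}

We need the equations satisfied by the first three profiles. For large $k$, let $V_j$ be the profiles of $c^k$, and let $J_j$ be those of $\eps\,\mathbf j\cdot\nabla d\in\cB$, where $\mathbf j$ is formed with $(\rho^k,c^k)$. Write $\gamma=c_0(y)$ and $\Delta d\,(y+r\nu)=\kappa_0(y)+\kappa_1(y)r+O(r^2)$. In the following, $D,f,g$ and their derivatives are evaluated at $(U,\gamma)$. We abbreviate
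\begin{align*}
 D^{(1)}&=D_\rho U_1+D_c\,pz, & f^{(1)}&=f_\rho U_1+f_c\,pz,\\
 D^{(2)}&=\tfrac12D_{\rho\rho}U_1^2+D_{\rho c}U_1\,pz+\tfrac12D_{cc}\,p^2z^2, & H(z,\gamma)&=D\,\partial_\gamma U-f.
\end{align*}

\begin{lemma}[Profile equations]\label{lem:eqs}
The functions $J_j$ decrease rapidly as $z\to-\infty$. They satisfy the balance relations
\begin{align}
 J_0'&=-\tfrac z2U',\label{eq:b0}\\
 J_1'&=\tfrac12U_1-\tfrac z2U_1'-\kappa_0J_0,\label{eq:b1}\\
 J_2'&=U_2-\tfrac z2U_2'-\kappa_0J_1-\kappa_1zJ_0-H\Delta_\Gamma c_0-\partial_\gamma H\,|\nabla_\Gamma c_0|^2,\label{eq:b2}
\end{align}
and the constitutive relations
\begin{align}
 J_0&=DU',\label{eq:c0}\\
 J_1&=DU_1'+D^{(1)}U'-pf,\label{eq:c1}\\
 J_2&=DU_2'+D^{(1)}U_1'+(D_\rho U_2+D^{(2)})U'-pf^{(1)}+D_cU'V_2-fV_2'.\label{eq:c2}
\end{align}
Furthermore,
\begin{equation}\label{eq:V}
 \tau\big(V_2-\tfrac z2V_2'\big)-V_2''=g-\gamma+\kappa_0p+\Delta_\Gamma c_0.
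\end{equation}
If $\tau=1$, then $V_2-\frac12z^2\partial_\nu^2c_0$ is bounded.
\end{lemma}

\begin{proof}
In the variables $(y,z,\eps)$, the functions $\rho^k$ and $c^k$ are smooth up to $\eps=0$. We have $\eps^2\partial_t=\frac12(\eps\partial_\eps-z\partial_z)$ and
\[
 \eps^2\div\mathbf j=(\partial_z+\eps\Delta d)(\eps\,\mathbf j\cdot\nabla d)+\eps^2\div_{\rm tan}\mathbf j_{\rm tan},
\]
where the tangential part and divergence refer to the level sets of $d$. At $\eps=0$ we have $\mathbf j_{\rm tan}=H\nabla_\Gamma c_0$. Comparing the coefficients of $1,\eps,\eps^2$ in $\cR_1=O(\eps^k)$ gives \eqref{eq:b0}--\eqref{eq:b2}.

By construction, $V_0=\gamma$ and $V_1'=p$. If $\tau=1$, then $c^k-c_0\in\eps^2\cA$, which gives $V_1=pz$ and the last assertion. If $\tau=0$, all derivatives of $D$ and $f$ with respect to $c$ vanish. In both cases \eqref{eq:c0}--\eqref{eq:c2} follow by expanding
\[
 \eps\,\mathbf j\cdot\nabla d=D(\rho^k,c^k)\,\partial_z\rho^k-f(\rho^k,c^k)\,\partial_zc^k.
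\]
Finally, \eqref{eq:V} is the coefficient of $\eps^0$ in $\cR_2=O(\eps^k)$.
\end{proof}

\section{Uniqueness and stability for the inverse problem}\label{sec:inv}

We can now state the main result. In case (a) of (A5), $C^k([0,b]\times I)$ is to be read as $C^k([0,b])$.

\begin{theorem}[Almost Lipschitz stability]\label{thm:main}
Let the experiment satisfy (A1) and (A5), and let $k\ge0$ and $0<\theta<1$. There is $m=m(k,\theta,n,M)$ with the following property. For every $L>0$ there is a constant $C$ such that
\begin{equation}\label{eq:main}
 \|P-\tilde P\|_{C^k([0,b]\times I)}\le C\,\|\rho-\tilde\rho\|_S^{\,\theta}
\end{equation}
for all admissible $P=(D,f,g)$ and $\tilde P=(\tilde D,\tilde f,\tilde g)$ with $\|P\|_{C^m},\|\tilde P\|_{C^m}\le L$. Here $\rho$ and $\tilde\rho$ are the corresponding densities. In particular,
\[
 \rho=\tilde\rho\ \text{ on }S\times(0,T)\quad\text{implies}\quad D=\tilde D,\ f=\tilde f,\ g=\tilde g\ \text{ on }[0,b]\times I.
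\]
\end{theorem}

The proof takes up the rest of this section. Let $\delta>0$ be any number with $\|\rho-\tilde\rho\|_S\le\delta$. We have to bound the left side of \eqref{eq:main} by $C\delta^\theta$. Since it is bounded a priori, we may assume that $\delta$ lies below any fixed threshold.

For a quantity $X$ formed from $P$, we write $[X]=X-\tilde X$. We use $\gamma=c_0(y)$ as the coordinate on $Y$, so that the profiles become functions on $\RR\times I$. In case (a), $I$ is a point, no derivatives along it are taken, and $\partial_\gamma U=\partial_\gamma H=0$ in Lemma~\ref{lem:eqs}.

We call a function on $\RR\times I$ \emph{small} if, for every $\theta<1$, it and each of its derivatives are bounded by $C\delta^\theta\jz^q$. Here $q$, and the required $m$, may depend on $\theta$ and on the derivative. A function on $[0,b]\times I$ is small if each of its $C^k$ norms is bounded by $C\delta^\theta$ for every $\theta<1$. The theorem says that $[D]$, $[f]$, and $[g]$ are small.

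Derivatives of small functions are small, and so are their products with tame functions. We also use the following rule.
\begin{equation}\label{eq:int}
 \text{If $X$ is small and decreases rapidly as $z\to-\infty$, then $\textstyle\int_{-\infty}^zX$ is small.}
\end{equation}
Indeed, writing $|X|=|X|^\theta|X|^{1-\theta}$ and using one hypothesis for each factor gives $|X|\le C\delta^{\theta^2}\jz^{-2}$ for $z\le0$. The same applies to the derivatives.

\subsection{From the data to the profiles}

\begin{lemma}\label{lem:data}
The functions $[U]$, $[U_1]$, and $[U_2]$ are small.
\end{lemma}

\begin{proof}
Let $B=[z_0,z_0+1]\times I$ and $0<\sigma\le\sqrt T/(2\langle z_0\rangle)$. For $(z,\gamma)\in B$ and $\sigma<\eps<2\sigma$, the point $(y+\eps z\nu,\eps^2)$ lies in $S\times(0,T)$. With $r=\eps z$ and $t=\eps^2$ we have $\dd r\dd t=2\eps^2\dd z\dd\eps$. Hence \eqref{eq:exp} gives
\[
 \bigg(\frac1\sigma\int_\sigma^{2\sigma}\Big\|\sum_{j<N}\eps^j[U_j]\Big\|_{L^2(B)}^2\dd\eps\bigg)^{1/2}
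 \le C\big(\sigma^{-3/2}\delta+\sigma^N\langle z_0\rangle^N\big).
\]
The sum is a polynomial in $\eps/\sigma\in(1,2)$ of degree less than $N$. By equivalence of norms on such polynomials, the same bound holds for each $\sigma^j\|[U_j]\|_{L^2(B)}$. The choice $\sigma=\delta^{1/N}\sqrt T/(2\langle z_0\rangle)$ yields
\[
 \|[U_j]\|_{L^2(B)}\le C\delta^{1-(j+3/2)/N}\langle z_0\rangle^{j+3/2}.
\]
Since $N$ is arbitrary and $[U_j]$ is tame, the claim follows from the interpolation inequality of Lemma~\ref{lem:lin}(d) on $B$.
\end{proof}

Let $\phi$ be one of $D,f,g$ or a derivative of one of them. Since $[U]$ is small,
\begin{equation}\label{eq:comp}
 \phi(U,\gamma)-\tilde\phi(\tilde U,\gamma)-[\phi](U,\gamma)\quad\text{is small}.
\end{equation}

We shall have to divide by $U'$ and by $f(U,\gamma)$, which can have Gaussian tails. We therefore work on a slowly growing range of $z$. Fix $0<\lambda<1/4$, define $R>0$ by
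\[
 e^{-M^2R^2}=\delta^\lambda,\qquad\text{and let}\qquad Z=[-R,R]\times I.
\]
We may assume $R\ge1$. Every power of $R$ is bounded by a constant times any negative power of $\delta$. By \eqref{eq:gauss}, both $U$ and $b-U$ are at least $C^{-1}e^{-Mz^2/2}$. Together with (A3), this shows that on $Z$
\begin{equation}\label{eq:Z}
 \frac1{U'}+\frac1{|f(U,\gamma)|}\le C\delta^{-\lambda},\qquad\text{and}\qquad |X|\le C\delta^{1-\lambda}\ \text{ if $X$ is small}.
\end{equation}
The densities that $U$ does not attain on $Z$ are reached by extrapolation.

\begin{lemma}\label{lem:extra}
For $h\in\{[D],[f],[g]\}$ we have
\[
 \|h\|_{C([0,b]\times I)}\le C\sup_Z|h(U,\gamma)|+C\delta.
\]
If the left side is at most $C\delta^{1-4\lambda}$ for every $\lambda\in(0,1/4)$, then $h$ is small.
\end{lemma}

\begin{proof}
By \eqref{eq:gauss}, the image of $[-R,R]$ under $U(\cdot,\gamma)$ contains $[\sigma,b-\sigma]$, where $\sigma=Ce^{-R^2/(4M)}=C\delta^{\lambda/(4M^3)}$. Fix an integer $N\ge4M^3/\lambda$. We may assume $(N+2)\sigma\le b$. For $0\le s\le\sigma$, the a-priori bound on $h$ gives
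\[
 \Big|\sum_{i=0}^N(-1)^i\binom Ni h(s+i\sigma,\gamma)\Big|\le C\sigma^N\le C\delta.
\]
All points $s+i\sigma$ with $i\ge1$ lie in $[\sigma,b-\sigma]$, so this bounds $h(s,\gamma)$. The interval $[b-\sigma,b]$ is treated in the same way. The last assertion follows from Lemma~\ref{lem:lin}(d).
\end{proof}

\subsection{Identification of $D$}

By \eqref{eq:b0}, Lemma~\ref{lem:data}, and \eqref{eq:int}, $[J_0]$ is small. By \eqref{eq:c0} and \eqref{eq:comp}, so is $[D](U,\gamma)\,U'$. Now \eqref{eq:Z} gives $|[D](U,\gamma)|\le C\delta^{1-2\lambda}$ on $Z$, and Lemma~\ref{lem:extra} shows that $[D]$ is small.

\subsection{Identification of $f$}

By \eqref{eq:b1} and \eqref{eq:int}, $[J_1]$ is small. Subtract the equations \eqref{eq:c1} for the two models. The first two terms on the right contribute a small function, since $[D]$, $[U]$, and $[U_1]$ are small. Hence $p\,[f](U,\gamma)$ is small. As $|p|$ is bounded below on $Y$, Lemma~\ref{lem:extra} shows that $[f]$ is small.

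\subsection{Identification of $g$}

We now know that $[H]$ is small. By \eqref{eq:b2} and \eqref{eq:int}, so is $[J_2]$. Put $W=[V_2]$, which is tame, and $h=[g]$. Subtracting the equations \eqref{eq:c2} and \eqref{eq:V} for the two models gives
\begin{align}
 f(U,\gamma)W'-D_c(U,\gamma)U'W&=X_1,\label{eq:W1}\\
 \tau\big(W-\tfrac z2W'\big)-W''&=h(U,\gamma)+X_2,\label{eq:W2}
\end{align}
where $X_1$ and $X_2=\tilde g(U,\gamma)-\tilde g(\tilde U,\gamma)$ are small.

\emph{The parabolic-elliptic case.} If $\tau=0$, then $D_c=0$ and $W'=X_1/f(U,\gamma)$. Differentiating and using \eqref{eq:Z}, we get $|W''|\le C\delta^{1-3\lambda}$ on $Z$. By \eqref{eq:W2} and Lemma~\ref{lem:extra}, $h$ is small.

\emph{The fully parabolic case.} If $\tau=1$, we also have to control the constant of integration in \eqref{eq:W1}. We first estimate $W(-R)$ in terms of the unknown $h$ itself, with a small factor. Let
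\[
 \omega=\|h\|_{C([0,b]\times I)},\qquad \mu=\frac{\lambda}{32M^3},\qquad \vartheta=\sqrt{1-\mu},
\]
so that $e^{-R^2/(16M)}=\delta^{2\mu}$. By (A4) we have $h(0,\gamma)=0$, and interpolation gives
\[
 |h(s,\gamma)|\le C\omega^{\vartheta}s\qquad\text{for }0\le s\le b.
\]
The function $[U]$ is small and decreases rapidly at both ends. As in the proof of \eqref{eq:int}, it follows that $|X_2|\le C\delta^{1-\lambda}$ on all of $\RR\times I$.

Fix $\gamma$ and omit it from the notation. By Lemma~\ref{lem:eqs}, $W$ is bounded. By \eqref{eq:W2}, the function $tW(r/\sqrt t)$ solves the heat equation on $\RR$ with zero initial value and source $(h(U)+X_2)(r/\sqrt t)$. With the heat kernel $\mathcal G_t$, we therefore have
\[
 W(-R)=\int_0^1\!\!\int_\RR\mathcal G_{1-t}(-R-r)\,\big(h(U)+X_2\big)(r/\sqrt t)\dd r\dd t.
\]
For $r\le-R/2$ we have $U(r/\sqrt t)\le U(-R/2)\le C\delta^{2\mu}$. On $r>-R/2$ the kernel has mass at most $e^{-R^2/16}\le\delta^{2\mu}$. Consequently
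\[
 |W(-R)|\le C\omega^\vartheta\delta^{2\mu}+C\delta^{1-\lambda}.
\]
By (A3), the coefficient $D_cU'/f$ is non-positive. Integrating \eqref{eq:W1} from $-R$ and using \eqref{eq:Z}, we obtain on $Z$
\[
 |W(z)|\le|W(-R)|+\int_{-R}^z\frac{|X_1|}{|f|}\le C\big(\omega^\vartheta\delta^{2\mu}+\delta^{1-3\lambda}\big).
\]
Since $W$ is tame, interpolation on subintervals of $[-R,R]$ of length one gives
\[
 |W|+|zW'|+|W''|\le CR^q\big(\omega^\vartheta\delta^{2\mu}+\delta^{1-3\lambda}\big)^\vartheta
 \le C\big(\omega^{1-\mu}\delta^\mu+\delta^{1-4\lambda}\big).
\]
In the last step, $R^q$ is absorbed because $2\mu\vartheta>\mu$ and $(1-3\lambda)\vartheta>1-4\lambda$. Now \eqref{eq:W2} and Lemma~\ref{lem:extra} yield
\[
 \omega\le C\omega^{1-\mu}\delta^\mu+C\delta^{1-4\lambda}.
\]
By Young's inequality, the first term on the right is at most $\omega/2+C\delta$. Hence $\omega\le C\delta^{1-4\lambda}$, and $h$ is small. This completes the proof of Theorem~\ref{thm:main}.\qed

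\section{Forward operator -- Ill-posedness -- Regularization}\label{sec:reg}

Let $\mathcal F(P)$ be the restriction of $\rho$ to $S\times(0,T)$. The inverse of $\mathcal F$ is in general not Lipschitz continuous, whatever the value of $m$. To see this, let $n=1$ and perturb $g$ by $j^{-m}\psi(s)\sin(js)$, where $0\ne\psi\in C_c^\infty(0,b)$. By \eqref{eq:L2} the data change by $O(j^{-m})$, while the $C^1$ norm of the perturbation is of order $j^{1-m}$. Thus Theorem~\ref{thm:main} does not extend to $\theta=1$.

\subsection{Regularization}

In practice the data are noisy and the edge of the colony is not perfectly sharp. Let $P^0$ be the true admissible parameter functions. Suppose that the actual initial density $\bar\rho_0$ takes values in $[0,1]$, let $\bar\rho$ be the corresponding solution, and let the data $\rho^\delta$ satisfy
\[
 \|\bar\rho_0-b1_E\|_{L^2(\Omega)}\le\delta_0,\qquad \|\rho^\delta-\bar\rho\|_S\le\delta_1.
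\]
The function $\bar\rho_0$ may be smooth, and it need not be known. Put $\beta_0=\min\{\beta,1/(n+2)\}$ and $\delta=\delta_1+\delta_0^{\beta_0}$, and consider
\[
 \mathcal J_\alpha(P)=\|\mathcal F(P)-\rho^\delta\|_S^2+\alpha\|P\|_{C^m}^2
\]
on the set of admissible $P$. The following passage from conditional stability to convergence rates is that of Cheng and Yamamoto \cite{CY}.

\begin{theorem}[Convergence rates]
Let $k,\theta,m$ be as in Theorem~\ref{thm:main}, let $P^0\in C_b^m$, and let $\alpha=\delta^2>0$. Every admissible $P^\delta$ with $\mathcal J_\alpha(P^\delta)\le\inf\mathcal J_\alpha+\alpha$ satisfies
\[
 \|P^\delta-P^0\|_{C^k([0,b]\times I)}\le C\big(\delta_1+\delta_0^{\beta_0}\big)^\theta.
\]
\end{theorem}

\begin{proof}
Let $\rho^0$ be the solution for $P^0$ and $b1_E$. Lemma~\ref{lem:pert} and $|\rho^0-\bar\rho|\le1$ give $|\rho^0-\bar\rho|\le Ct^{-1/4}\delta_0^{\beta_0}$ on $S$. Hence $\|\mathcal F(P^0)-\rho^\delta\|_S\le C\delta$, and so $\mathcal J_\alpha(P^\delta)\le\mathcal J_\alpha(P^0)+\alpha\le C\delta^2$. It follows that $\|P^\delta\|_{C^m}\le C$ and $\|\mathcal F(P^\delta)-\mathcal F(P^0)\|_S\le C\delta$. Now apply Theorem~\ref{thm:main}.
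\end{proof}

For a sharp edge and smooth $P^0$, every rate $\delta^\theta$ with $\theta<1$ is thus reached with a suitable penalty. For comparison, the rate $\sqrt\delta$ is discussed in \cite{EPS} for $f$ alone, with data on the whole domain and under an unverified source condition.

\section{Examples}\label{sec:ex}

\subsection*{A petri dish}
Let $\Omega$ be the unit disc, $E$ a concentric disc, and $b=1$. For $\tau=0$, $p$ is a positive constant by symmetry. Any short radial segment centered on $\Gamma$ therefore determines $D$, $f$, and $g$ on the whole range $[0,1]$. For $\tau=1$, let $c_0=1+x_1$ near $\overline E$. Then every closed arc $Y\subset\Gamma$ inside an open quadrant satisfies (A5)(b), and the three functions of $(\rho,c)$ are determined on $[0,1]\times c_0(Y)$.

\subsection*{Measurements on a wall}
In a straight channel with barriers perpendicular to its axis, and with initial data that are constant on cross-sections, the solution depends only on the axial variable. Theorem~\ref{thm:main} applies with $n=1$, and $S$ may be placed on the wall. A single boundary measurement then determines $D(\rho)$, $f(\rho)$, and $g(\rho)$.

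\subsection*{Degenerate diffusion}
Since $f\nabla c$ is bounded, the maximum principle and Lemma~\ref{lem:lin}(c) give $\rho\le b+o(1)$ uniformly as $t\to0$. If $b<b'<1$, changing the parameter functions for $s>b'$ therefore does not affect the solution for a short time. Thus $D$ may degenerate or blow up at $\rho=1$, and the condition $f(1,c)=0$ may be dropped, as in the classical model $f=\chi\rho$. The substitution $(\rho,c)\mapsto(1-\rho,-c)$ exchanges the two ends of the range. For density-dependent volume-filling models with porous medium diffusion, the initial density $1-b1_E$ hence determines $D$, $f$, and $g$ on $[1-b,1]$, for any $b<1$ and with the correspondingly transformed normalization.

\subsection*{An experiment that fails}
Let $\Omega=(0,\pi)$, $\tau=0$, $D=1$, and
\[
 \rho=\tfrac12+u,\qquad u=\tfrac14e^{-t/2}\cos x.
\]
For $|a|\le1/2$, put
\[
 c=u+au^2+\tfrac a8e^{-t},\qquad f(\rho)=\frac1{2+4au},\qquad g(\rho)=2u+5au^2.
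\]
Then $-c_{xx}+c=g(\rho)$ and $f(\rho)c_x=u_x/2$, so \eqref{eq:rho}, \eqref{eq:c}, and \eqref{eq:bc} hold for every $a$. On the attained range $[1/4,3/4]$ we have $f>0$ and $g'>0$, and both functions extend smoothly to a volume-filling model. Different values of $a$ are not related by the rescaling of Section~\ref{sec:pre}. On an interval or a rectangle, even the complete observation of a non-stationary density may thus fail to determine $f$ and $g$.

\section{Conclusion \& open problems}

The early evolution of one sharp front determines the diffusivity, the sensitivity, and the production rate of a chemotaxis model. A short line segment of density data suffices for density-dependent models, and a small patch suffices for the general fully parabolic model. For smooth parameter functions, the problem is only mildly ill-posed.

The result has several limitations. It needs more smoothness than the Lipschitz continuity assumed in \cite{EPS}, and we have not determined the best exponent for a given $m$. The constants are not explicit. They may be large for $g$, which enters the data only at order $t$, and we have not tested the method numerically. Our treatment of degenerate diffusion stays away from the density at which $D$ vanishes; reaching it would require an expansion at a free boundary. Finally, an unknown proliferation term would enter at the same order as $g$. We do not know whether the higher profiles always separate the two.

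\section*{Appendix}
\renewcommand{\thetheorem}{A.\arabic{theorem}}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{theorem}{0}
\setcounter{equation}{0}

We prove two lemmas on ordinary differential equations and then list the standard linear estimates used above.

\begin{lemma}\label{lem:ode}
Let $k\ge0$, let $1/M\le a\le M$, and let $a'$ and $h$ be rapidly decreasing on $\RR$. Then $\cL_k^aw=h$ has exactly one rapidly decreasing solution. Each Schwartz seminorm of $w$ is bounded by a constant times finitely many seminorms of $h$, and the constant depends only on $k$, $M$, and finitely many seminorms of $a'$. If $a$ and $h$ are of class $C^j$ in additional parameters, with respect to these seminorms, then so is $w$.
\end{lemma}

\begin{proof}
The operator $\Lambda W=\frac{k+1}2W-\frac z2W'-(aW')'$ obeys the maximum principle, and $(\Lambda W)'=\cL_k^aW'$. If $w$ is rapidly decreasing and $\cL_k^aw=0$, then $W=\int_{-\infty}^zw$ solves $\Lambda W=0$. This equation shows that $W(+\infty)=0$ as well. Hence $W=0$, which proves uniqueness.

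For existence, let $A=\frac2{k+1}\int_\RR h$. Then $G=\int_{-\infty}^zh-A\Lambda\eta$ is rapidly decreasing. For $q\ge1$, put $B=(A_q+z^2)^{-q}$. We have $-zB'\ge0$, and $|B'|/B$ and $|B''|/B$ tend to zero uniformly as $A_q\to\infty$. So $\Lambda B\ge B/4$ for large $A_q$. The solutions of $\Lambda W=G$ on $(-N,N)$ with zero boundary values therefore satisfy $|W|\le4B\sup|G/B|$ for every $q$. A subsequence converges, as $N\to\infty$, to a solution on $\RR$ with the same bounds. Interior estimates on intervals of length $1/\jz$ and differentiation of the equation transfer the decay to all derivatives. Then $w=W'+A\eta'$ is the required solution. The dependence on parameters follows by applying the bounds to difference quotients.
\end{proof}

\begin{lemma}\label{lem:profile}
Problem \eqref{eq:U} has a unique solution. It satisfies
\begin{equation}\label{eq:gauss}
 C^{-1}e^{-Mz^2/4}\le U'(z,\gamma)\le Ce^{-z^2/(4M)},
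\end{equation}
and $U-b\eta$ is rapidly decreasing, together with its derivatives in $\gamma$.
\end{lemma}

\begin{proof}
The equation is linear in $DU'$, so \eqref{eq:U} is equivalent to
\[
 U(z)=b\,\frac{\int_{-\infty}^ze_U}{\int_\RR e_U},\qquad
 e_U(z)=\frac1{D(U(z),\gamma)}\exp\Big(-\int_0^z\frac{\xi\dd\xi}{2D(U(\xi),\gamma)}\Big).
\]
For every $U\in C_b(\RR)$ we have $M^{-1}e^{-Mz^2/4}\le e_U\le Me^{-z^2/(4M)}$. The right side of the fixed point equation thus maps $C_b(\RR)$ continuously into a compact subset, and Schauder's theorem gives a solution. The formula shows that every solution satisfies \eqref{eq:gauss}, and that $U'$ is rapidly decreasing in $z$.

Let $U$ and $U+w$ be solutions for $\gamma$ and $\gamma+\sigma$. Then
\[
 \cL_0^aw=\big(\Phi(U,\gamma+\sigma)-\Phi(U,\gamma)\big)'',\qquad a=\int_0^1D(U+sw,\gamma+\sigma)\dd s.
\]
For $\sigma=0$, Lemma~\ref{lem:ode} gives uniqueness. In general it gives $w=O(\sigma)$ in every seminorm. Dividing by $\sigma$, we then see that $\partial_\gamma U$ exists and is the rapidly decreasing solution of $\cL_0^{D(U,\gamma)}\partial_\gamma U=(\Phi_c(U,\gamma))''$. Higher derivatives follow by induction from the last assertion of Lemma~\ref{lem:ode}.
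\end{proof}

\begin{lemma}\label{lem:lin}
Let (A1) hold.

{\rm(a)} The solution of $\tau\partial_tc-\Delta c+c=h$, $\dn c=0$, $\tau c(0)=\tau c_0$ satisfies $|c|+|\nabla c|\le C(1+\|h\|_{L^\infty(Q_T)})$.

{\rm(b)} If $h$ is smooth up to the boundary in $E$ and in $\Omega\setminus\overline E$, then so is $Kh$, with corresponding estimates, and $Kh\in C^1(\overline\Omega)$.

{\rm(c)} Let $u$ be a weak solution of $\partial_tu=\div(a\nabla u-F)$ with $a$ measurable and $1/M\le a\le M$. If the equation holds in $B_1\times(0,1)$, then for some $\alpha_0=\alpha_0(n,M)\in(0,1)$
\[
 \|u\|_{C^{\alpha_0,\alpha_0/2}(B_{1/2}\times(3/4,1))}\le C\big(\|u\|_{L^\infty}+\|F\|_{L^\infty}\big).
\]
If it holds in $Q_T$, with zero flux and zero initial value, then $\|u\|_{L^\infty(Q_t)}\le C\|F\|_{L^q(Q_t)}$ for $q>n+2$ and $t\le T$.

{\rm(d)} Let $B$ be a compact interval or rectangle. For $k\ge0$ and $0<\theta<1$ there is $k'$ such that $\|u\|_{C^k(B)}\le C\|u\|_{L^2(B)}^\theta\|u\|_{C^{k'}(B)}^{1-\theta}$.
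\end{lemma}

Part (a) follows from $L^q$ regularity and embedding, and (c) contains the estimates of De Giorgi and Nash; see \cite[Chapters III and IV]{LSU}. Part (b) combines $W^{2,q}$ regularity with the regularity theory for boundary value and transmission problems \cite[Chapter 4]{McLean}. Part (d) is the Gagliardo--Nirenberg inequality.

\end{document}
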